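\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tl}{\tilde{\ell}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\im}{Im}

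\begin{document}

\title{Hurwitz--Brill--Noether existence for metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence theorem of Hurwitz--Brill--Noether theory for every
metric graph with a harmonic morphism of degree $k$ to a tree, whether or not
the morphism lifts to a curve of the same genus. Every splitting type of
non-negative expected dimension occurs, in a locus of at least that dimension.
The Brill--Noether rank is at least Pflueger's number whenever that number is
non-negative. The proofs rest on a specialization inequality from curves of
larger genus in which the degree drops by the difference of the genera.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a metric graph of genus $g\geq2$. We call $\Gamma$
\emph{$k$-gonal} if, after attaching finitely many trees to it, it admits a
finite harmonic morphism of degree $k$ to a tree. The fibers of the morphism
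define a divisor class $A$ of degree $k$. To a \emph{splitting type}
$\bb=(b_1,\ldots,b_k)\in\ZZ^k$ one attaches the numbers
\[
u(\bb)=\sum_{i,j}\max\{0,b_i-b_j-1\},\qquad
h_{\bb}(\nu)=\sum_i\max\{0,b_i+\nu+1\}.
\]
The locus $W^{\bb}(\Gamma,A)$ consists of the classes $D$ of degree
$g-1+k+\sum b_i$ such that $r(D+\nu A)\geq h_{\bb}(\nu)-1$ for all
$\nu\in\ZZ$. We prove the following.

\begin{theorem*}[\ref{thm:splitting}]
Let $\Gamma$ be $k$-gonal of genus $g$. If $u(\bb)\leq g$, then
$W^{\bb}(\Gamma,A)$ is non-empty and has dimension at least $g-u(\bb)$.
\end{theorem*}

For $r\geq0$ and $g-d+r>0$, Pflueger's number is
\[
\rho_k(g,r,d)=\max_{0\leq l\leq\min\{r,\,g-d+r-1\}}
\bigl(g-(r+1-l)(g-d+r-l)-lk\bigr).
\]
The Brill--Noether rank $w^r_d(\Gamma)$ of Lim, Payne and Potashnik \cite{LPP}
is at least $\rho$ when any $r+\rho$ points of $\Gamma$ can be completed to an
effective divisor of degree $d$ and rank at least $r$.

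\begin{theorem*}[\ref{thm:BNrank}]
Let $\Gamma$ be $k$-gonal of genus $g$, and suppose that
$\rho_k(g,r,d)\geq0$. Then $\Gamma$ has a divisor of degree $d$ and rank at
least $r$, and $w^r_d(\Gamma)\geq\rho_k(g,r,d)$.
\end{theorem*}

For a general $k$-gonal curve, Pflueger \cite{Pfl} showed that
$\dim W^r_d\leq\rho_k$, and Jensen and Ranganathan \cite{JR} proved equality.
The refinement by splitting types is due to H.~Larson \cite{Lar} and to
Cook-Powell and Jensen \cite{CPJ}; see also \cite{LLV}. The tropical arguments
in \cite{Pfl,JR,CPJ} concern particular $k$-gonal chains of loops. On those
chains the loci are empty when $\rho_k<0$ or $u(\bb)>g$, so the numerical
hypotheses above cannot be weakened. The study of $W^r_d$ for graphs of given
gonality is called combinatorial Hurwitz--Brill--Noether theory in \cite{MP}.
To our knowledge, the existence problem for arbitrary $k$-gonal metric graphs
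was unresolved.

Baker \cite{Bak} proved ordinary Brill--Noether existence for metric graphs by
specializing from a curve of the same genus. That argument is not available
here, because a $k$-gonal graph need not be the skeleton of a $k$-gonal curve
of the same genus \cite[Section 5]{ABBR}. The morphism does lift once one
allows a curve of larger genus $g+h$ \cite{ABBR}. However, the divisors that we
need have degree $d+h$ on such a curve, and the specialization inequalities of
\cite{Bak,LPP}, as well as their weighted versions \cite{AC,Len}, preserve the
degree.

Our approach is to put the extra genus into the edges. An edge on which the
morphism has slope $m$ is replaced by $m$ parallel edges, each $m$ times as
long. The new morphism has all slopes equal to one and always lifts. The
Jacobian of the new graph contains a translate of a $g$-dimensional subtorus
along which its theta divisor reproduces that of $\Gamma$. A cohomological
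argument forces the splitting loci of the lifted curves to meet this translate.

Section \ref{sec:unfolding} constructs the new graph and the subtorus. Section
\ref{sec:specialization} proves the specialization inequality, and Section
\ref{sec:existence} deduces the two theorems. We do not treat arbitrary
divisors of rank one, which need not come from harmonic morphisms, although
Corollary \ref{cor:pseudocompact} covers all of them on graphs of pseudocompact
type. We make no claim about finite graphs, where even Baker's existence
conjecture is open.

\section{Preliminaries}\label{sec:prelim}

We write $r(D)$ for the Baker--Norine rank, and use the Riemann--Roch theorem
for metric graphs \cite{GK,MZ} freely. A divisor class is called effective if
it contains an effective divisor. All curves are over $\CC$.

\subsection{Harmonic morphisms}

\begin{definition}
Let $T$ be a metric tree with at least one edge. A map
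$\varphi\colon\Gamma\to T$ is a \emph{finite harmonic morphism} if there are
models of $\Gamma$ and $T$ with the following properties.
\begin{enumerate}
\item Vertices map to vertices, and each edge $e$ maps linearly onto an edge,
with slope $m_e\in\ZZ_{>0}$.
\item For a vertex $v$ and an edge $\varepsilon$ at $\varphi(v)$, the sum of
the $m_e$ over the edges at $v$ that map to $\varepsilon$ is a number $m_v$
independent of $\varepsilon$.
\end{enumerate}
The fiber over a vertex $t$ is $\sum_{\varphi(v)=t}m_v\cdot v$. All fibers are
linearly equivalent, and their degree is the \emph{degree} of $\varphi$.
\end{definition}

Such a model of $\Gamma$ has no loops. By subdividing $T$ and pulling back the
subdivision, we can arrange that its vertex set contains any given finite set.

Retracting attached trees preserves the genus, the Picard group and the rank,
and does not decrease the Brill--Noether rank. In proving our theorems we may
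therefore assume that $\varphi$ is defined on $\Gamma$ itself.

\begin{example}\label{ex:star}
Take $N\geq3$ copies of the graph with two vertices and $k\geq2$ parallel edges
of equal length, and join one vertex of each copy to a central vertex by a
bridge. The resulting graph has genus $g=N(k-1)$. It maps with degree $k$ to a
star, with slope $k$ on the bridges and slope $1$ elsewhere. In a lift of genus
$g$, the central vertex would give a rational function of degree $k$ on $\PP^1$
with $N$ totally ramified points. The Riemann--Hurwitz formula rules this out.
\end{example}

\subsection{The theta divisor of a metric graph}

Let $G$ be a loopless model of $\Gamma$, with vertex set $V$ and edge lengths
$\ell_e$. Orient each edge $e$ from $e^-$ to $e^+$. For $j\in\ZZ^{E(G)}$ put
$\partial j=\sum j_e(e^+-e^-)$, and let $\Lambda=\ker\partial$. We write
$\ell j$ for the vector $(\ell_ej_e)_e$.

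Every $x\in\RR^{E(G)}$ defines a functional $j\mapsto\sum x_ej_e$ on $\Lambda$,
and hence a point $[x]$ of the torus
\[
J(G)=\Hom(\Lambda,\RR)/\{\ell j: j\in\Lambda\}.
\]
The Abel--Jacobi theorem \cite{MZ,BF} identifies $\Pic^0(\Gamma)$ with $J(G)$.
If $p\in e$ is at distance $s$ from $e^-$, then $p-e^-$ corresponds to the
vector with entry $s$ at $e$ and zeros elsewhere. In particular
$[\partial j]=[\ell j]$ for $j\in\ZZ^{E(G)}$.

Put
\[
Q_x(j)=\sum_e\bigl(\tfrac12\ell_ej_e^2-x_ej_e\bigr),
\]
and let $\Theta(G)\subset J(G)$ be the set of points $[x]$ for which $Q_x$ has
at least two minimizers on $\Lambda$. The functions $c\mapsto Q_{x+\ell j}(c)$
and $c\mapsto Q_x(c-j)$ differ by a constant. Hence $\Theta(G)$ is well
defined, and for every divisor $B$ of degree zero supported on $V$,
\begin{equation}\label{eq:coset}
\begin{gathered}
[x]+[B]\in\Theta(G)\quad\text{if and only if}\\
Q_x\text{ has at least two minimizers on }\{j\in\ZZ^{E(G)}:\partial j=-B\}.
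\end{gathered}
\end{equation}

Let $\kappa$ be the sum of the midpoints of the edges minus the sum of the
vertices. It has degree $g-1$. The next lemma is one half of the tropical
Riemann theorem of Mikhalkin and Zharkov \cite[Corollary 8.6]{MZ}. We include a
proof in our normalization.

\begin{lemma}\label{lem:riemann}
If $[x]\in\Theta(G)$, then the class $\kappa+[x]$ is effective.
\end{lemma}

\begin{proof}
After changing the representative $x$, we may assume that $0$ and some $c\neq0$
both minimize $Q_x$ on $\Lambda$. Then the signed sum of $x$ around any cycle
is at most half the length of that cycle. This is the solvability condition for
the system of inequalities
\[
|y_e|\leq\ell_e/2,\qquad y_e=x_e-f(e^+)+f(e^-),
\]
in the unknown $f\in\RR^V$. Fix a vertex $v_0$ on the support of $c$. The
solutions with $f(v_0)=0$ form a compact set, and we choose one that minimizes
$\sum_v f(v)$.

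Let $z_e\in e$ be the point at distance $\ell_e/2+y_e$ from $e^-$. Since
$[y]=[x]$, the class $\kappa+[x]$ contains $\sum_ez_e-\sum_vv$. It remains to
show that every vertex is one of the points $z_e$.

Lowering $f(v)$ moves the points $z_e$ on the edges at $v$ towards $v$. For
$v\neq v_0$, minimality therefore implies that one of them equals $v$.

For $v_0$, note that $Q_y(c)=Q_x(c)=0$, while each summand
$\frac12\ell_ec_e^2-y_ec_e$ is non-negative. So whenever $c_e\neq0$ we have
$c_e=\pm1$ and $y_e=c_e\ell_e/2$, which says that $z_e$ is the endpoint of $e$
towards which $c$ flows. As $\partial c=0$, the flow $c$ enters $v_0$ along
some edge.
\end{proof}

The rank can be tested in degree $g-1$. This criterion also appears in
\cite[Theorem 1.2]{Luo2}.

\begin{lemma}\label{lem:test}
Let $D$ be a divisor of degree $d$, let $r\geq0$, and suppose that
$s=g-1-d+r$ is non-negative. Assume that $D-E+F$ has effective class for all
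effective divisors $E$ and $F$ supported on $V$, of degrees $r$ and $s$
respectively. Then $r(D)\geq r$.
\end{lemma}

\begin{proof}
The vertex set of a loopless model is rank determining
\cite[Theorem 1.6]{Luo}. So if $r(D)<r$, there is an effective $E$ of degree
$r$ on $V$ with $r(D-E)=-1$. Riemann--Roch gives $r(K-D+E)=s-1$. Hence there is
an effective $F$ of degree $s$ on $V$ with $r(K-D+E-F)=-1$. Applying
Riemann--Roch again gives $r(D-E+F)=-1$.
\end{proof}

\subsection{Very general covers of the line}

By a \emph{very general cover} we mean a simply branched cover
$f\colon X\to\PP^1$ of degree $k\geq2$ and genus $\tg\geq2$ which lies outside
a suitable countable union of proper subvarieties of the Hurwitz space. Such
covers are dense in the classical topology.

\begin{theorem}\label{thm:algebraic}
Let $f\colon X\to\PP^1$ be a very general cover of degree $k$ and genus $\tg$.
\begin{enumerate}
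\item \textup{(\cite[Theorem 1.2]{Lar})} If $u(\bb)\leq\tg$, then the line
bundles $L$ with $f_*L\cong\bigoplus_i\mathcal{O}(b_i)$ form a non-empty
locally closed set of dimension $\tg-u(\bb)$.
\item \textup{(\cite{JR}; see also \cite{Lar})} If $\tg-d+r>0$ and
$\rho_k(\tg,r,d)\geq0$, then $\dim W^r_d(X)=\rho_k(\tg,r,d)$.
\end{enumerate}
\end{theorem}

We also need a standard consequence of large monodromy.

\begin{lemma}\label{lem:hodge}
For a very general cover, the cohomology class of every irreducible subvariety
of codimension $p$ in $\Jac(X)$ is a positive multiple of $\theta^p$, where
$\theta$ is the class of the theta divisor.
\end{lemma}

\begin{proof}
The Hurwitz space is connected. It contains a cover whose first $2\tg+2$
monodromy transpositions equal $(1\,2)$, followed by two copies of each
$(1\,i)$ for $3\leq i\leq k$. Over a disc containing the first $2\tg+1$ branch
points lies a hyperelliptic surface of genus $\tg$ with one boundary circle,
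which carries all of $H_1(X,\ZZ)$. By \cite{ACampo}, the braids of these points
act through a subgroup of finite index in $\mathrm{Sp}_{2\tg}(\ZZ)$.

At a very general point, every Hodge class is fixed by a subgroup of finite
index in the monodromy group \cite[Proposition 7.5]{Del}. By Zariski density,
it is fixed by the whole symplectic group. The invariants of that group in
$\bigwedge^{2p}H^1(X)$ are the multiples of $\theta^p$. For the class of a
subvariety the multiple is positive, because $\theta$ is ample.
\end{proof}

\section{The unfolded graph}\label{sec:unfolding}

For the rest of the paper, $\varphi\colon\Gamma\to T$ is a finite harmonic
morphism of degree $k$, and $G$ is a model of $\Gamma$ adapted to it. We fix a
vertex $t_0$ of $T$ and let $A$ be the fiber over $t_0$.

\begin{definition}
The \emph{unfolded graph} $\tG$ has the same vertex set $V$ as $G$. Each edge
$e$ of $G$ is replaced by parallel edges $e_0,\ldots,e_{m_e-1}$, oriented like
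$e$, and each of length $\tl_{e_i}=m_e\ell_e$.
\end{definition}

The genus of $\tG$ is
\[
\tg=g+h,\qquad h=\sum_e(m_e-1).
\]
Each $e_i$ maps isometrically onto $\varphi(e)$. At a vertex $v$, exactly $m_v$
edges of $\tG$ lie over each edge of $T$ at $\varphi(v)$. We write $\tL$ and
$\widetilde{Q}$ for the cycle lattice and the quadratic functions of $\tG$.

Define $\sigma\colon\ZZ^{E(\tG)}\to\ZZ^{E(G)}$ and
$\iota\colon\RR^{E(G)}\to\RR^{E(\tG)}$ by
\[
\sigma(j)_e=\sum_ij_{e_i},\qquad
\iota(x)_{e_i}=x_e+\Bigl(\frac{m_e-1}{2}-i\Bigr)\ell_e.
\]
The map $\sigma$ is surjective and satisfies $\partial\sigma(j)=\partial j$.
The shifts in $\iota$ are chosen so that the parallel edges take turns in
carrying successive units of flow.

\begin{lemma}\label{lem:parallel}
Let $x\in\RR^{E(G)}$, and let $B$ be a divisor of degree zero supported on $V$.
Then
\[
[\iota(x)]+[B]\in\Theta(\tG)\quad\Longleftrightarrow\quad[x]+[B]\in\Theta(G).
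\]
\end{lemma}

\begin{proof}
We claim that for every $j\in\ZZ^{E(G)}$, the function
$\widetilde{Q}_{\iota(x)}$ has a unique minimizer on $\sigma^{-1}(j)$, and that
its minimum there is $Q_x(j)$.

This can be checked one edge at a time. Fix $e$, and write $m$, $\ell$, $x$ for
$m_e$, $\ell_e$, $x_e$. The edge $e_i$ contributes
$q_i(n)=\frac12m\ell n^2-\iota(x)_{e_i}n$, and
\begin{equation}\label{eq:increment}
q_i(n+1)-q_i(n)=\ell\bigl(mn+i+\tfrac12\bigr)-x.
\end{equation}
Let $N\in\ZZ$. By \eqref{eq:increment}, the increment of
$q_i(n)-(\ell N-x)n$ is negative when $mn+i<N$ and positive otherwise. This
function therefore has the unique minimizer $n_i(N)=\lceil(N-i)/m\rceil$. Since
$\sum_in_i(N)=N$, the vector $(n_i(N))_i$ is the unique minimizer of
$\sum_iq_i(n_i)$ subject to $\sum_in_i=N$.

For $N=0$ the minimum is zero. When $N=mn+i$ is replaced by $N+1$, only $n_i$
changes, from $n$ to $n+1$. By \eqref{eq:increment} the minimum then grows by
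$\ell(N+\frac12)-x$. Hence it equals $\frac12\ell N^2-xN$ for all $N$, which
proves the claim.

It follows that $\sigma$ is a bijection from the minimizers of
$\widetilde{Q}_{\iota(x)}$ on $\{\partial j=-B\}$ to the minimizers of $Q_x$ on
$\{\partial j=-B\}$. Now apply \eqref{eq:coset} to both graphs.
\end{proof}

\begin{lemma}\label{lem:fiber}
There are a real torus $\TT$ of dimension $h$, a surjective homomorphism
$\pi\colon J(\tG)\to\TT$, and a point $p_0\in\TT$ such that
\[
\pi^{-1}(p_0)=\{[\iota(x)]:x\in\RR^{E(G)}\}.
\]
Moreover, $[\iota(x)]$ depends only on the functional that $x$ defines on
$\Lambda$.
\end{lemma}

\begin{proof}
The kernel $P$ of $\sigma$ has the basis $e_i-e_0$, for $e\in E(G)$ and
$0<i<m_e$. It has rank $h$, and there is an exact sequence
\[
0\to P\to\tL\xrightarrow{\ \sigma\ }\Lambda\to0.
\]
Let $M\subset\Hom(P,\RR)$ be the group of restrictions of the functionals
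$\tl j$ with $j\in\tL$. Such a functional takes a value in $m_e\ell_e\ZZ$ on
$e_i-e_0$, so $M$ is discrete. The functionals with $j\in P$ already span
$\Hom(P,\RR)$, because the lengths are positive. Thus $\TT=\Hom(P,\RR)/M$ is a
torus of dimension $h$, and restriction to $P$ defines a surjection $\pi$.

Put $p_0=\pi([\iota(0)])$. A point lies in $\pi^{-1}(p_0)$ exactly when it has
a representative that agrees with $\iota(0)$ on $P$. By the exact sequence,
these representatives are the functionals $\iota(0)+x\circ\sigma=\iota(x)$.
\end{proof}

\section{Specialization from curves of larger genus}\label{sec:specialization}

\subsection{A degenerating sequence of covers}

For each vertex $t$ of $T$, take a Riemann sphere $P_t$ with disjoint closed
coordinate discs $\{|z|\leq1\}$, one for each edge at $t$. Choose a point
$q\in P_{t_0}$ outside the discs. For each $v\in V$, take a sphere $Y_v$ and a
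simply branched map $Y_v\to P_{\varphi(v)}$ of degree $m_v$. We choose these
maps so that all their branch points are distinct and avoid the discs and $q$.

The preimage in $Y_v$ of the disc belonging to an edge $\varepsilon$ consists
of $m_v$ discs. We give them the pulled back coordinate, and label them by the
$m_v$ edges of $\tG$ at $v$ that lie over $\varepsilon$. We also choose a point
$x_v\in Y_v$ outside all the discs.

Let $s=(s_\varepsilon)$ be small complex numbers indexed by the edges of $T$.
Plumb the two discs of $\varepsilon$ by the equation $zw=s_\varepsilon$, and do
the same for each edge of $\tG$ over $\varepsilon$. This gives a family of maps
of nodal curves $X_s\to P_s$. If no $s_\varepsilon$ vanishes, then $P_s$ is a
sphere, $X_s$ is a smooth connected curve of genus $\tg$, and the map is simply
branched of degree $k$. We take
\[
s_\varepsilon=\exp\bigl(-2\pi n\cdot\operatorname{length}(\varepsilon)\bigr),
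\qquad n\to\infty,
\]
and call the resulting covers $f_n\colon X_n\to\PP^1$. Put
$H_n=\mathcal{O}(f_n^*q)$. For a divisor $B$ supported on $V$, put
$\widehat{B}=\sum_vB(v)\,x_v$.

For an edge $a$ of $\tG$, let $\gamma_a$ be the circle around the corresponding
neck of $X_n$, oriented counterclockwise in the coordinate $z$ at $a^-$. Choose
a spanning tree of $\tG$. Let $a_1,\ldots,a_{\tg}$ be the remaining edges, and
let $c_1,\ldots,c_{\tg}$ be the corresponding basis of $\tL$. The circles
$\gamma_{a_i}$, together with suitable lifts of the $c_i$, form a symplectic
basis of $H_1(X_n,\ZZ)$. Let $\omega_1,\ldots,\omega_{\tg}$ be the normalized
differentials, so that $\int_{\gamma_a}\omega_i=(c_i)_a$ for every edge $a$.
Let $\tau_n$ be the period matrix.

The following estimate is classical; compare \cite[Chapter III]{Fay}.

\begin{lemma}\label{lem:periods}
Let $\delta$ be a $1$-chain on $X_n$ made of fixed paths outside the necks and
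radial crossings of the necks. Let $c\in\ZZ^{E(\tG)}$ record its signed
crossings. Then
\[
\im\int_\delta\omega_i=n\sum_a\tl_a\,(c_i)_a\,c_a+O(1).
\]
\end{lemma}

\begin{proof}
The direct image of the relative dualizing sheaf is a vector bundle near $s=0$.
The periods along the $\gamma_{a_i}$ trivialize it, since at $s=0$ they are
given by residues and all components are rational. So the $\omega_i$ extend
holomorphically to $s=0$. In particular, they are uniformly bounded on compact
sets away from the nodes.

On the neck of $a$, the Laurent expansion therefore has the form
\[
\omega_i=\Bigl(\frac{(c_i)_a}{2\pi\sqrt{-1}}+zF_1(z)+wF_2(w)\Bigr)\frac{dz}{z},
\]
where $F_1$ and $F_2$ are uniformly bounded for $|z|,|w|\leq\frac12$. Across
the neck, the first term contributes $\sqrt{-1}\,n\tl_a(c_i)_a+O(1)$, and the
other two contribute $O(1)$.
\end{proof}

We now move the branch points of each $f_n$ slightly, carrying along the
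homology basis and the marked points, so that $f_n$ becomes very general.
Periods and abelian integrals vary continuously. We may therefore assume that
Lemma \ref{lem:periods} still holds for the basis cycles, and for paths joining
the points $x_v$ and the points of $f_n^{-1}(q)$.

Write the points of $\Jac(X_n)=\CC^{\tg}/(\ZZ^{\tg}+\tau_n\ZZ^{\tg})$ as
$z=\alpha+\tau_n\beta$ with $\alpha,\beta\in\RR^{\tg}$. Regard $\beta$ as the
element $\sum\beta_ic_i$ of $\tL\otimes\RR$, and define a surjective
homomorphism of real tori
\[
\trop_n\colon\Jac(X_n)\to J(\tG),\qquad\trop_n(z)=[\tl\beta].
\]

\begin{lemma}\label{lem:limits}
\begin{enumerate}
\item Let $B$ be supported on $V$, and let $\nu$ be an integer with
$\deg B+\nu k=0$. Then $\trop_n\bigl(H_n^{\nu}(\widehat{B})\bigr)$ converges to
$[B+\nu A]$.
\item Let $z_n\in\Jac(X_n)$ be a zero of the Riemann theta function, for $n$ in
some infinite set. If $\trop_n(z_n)$ converges, then its limit lies in
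$\Theta(\tG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\RR^{E(\tG)}$ the norm $\|j\|^2=\sum_a\tl_aj_a^2$. By Lemma
\ref{lem:periods}, $\frac1n\im\tau_n$ converges to the Gram matrix of
$c_1,\ldots,c_{\tg}$.

(1) The divisor $f_n^*q$ has $m_v$ points on $Y_v$ for each $v$ over $t_0$. So
$\widehat{B}+\nu f_n^*q$ bounds a chain as in Lemma \ref{lem:periods} with
$\partial c=B+\nu A$. Since $\beta=(\im\tau_n)^{-1}\im z$, the corresponding
vectors $\beta$ converge to the orthogonal projection $\bar{c}$ of $c$ onto
$\tL\otimes\RR$. Finally, $[\tl\bar{c}]=[\tl c]=[\partial c]$.

(2) Choose lifts $z_n=\alpha_n+\tau_n\beta_n$ with $\beta_n\to\beta$. Up to a
common factor, the term of the theta series indexed by $j\in\ZZ^{\tg}$ has
absolute value
\[
\exp\bigl(-\pi\,(j+\beta_n)^{\mathsf T}(\im\tau_n)(j+\beta_n)\bigr).
\]
Suppose that $\|j+\beta\|$ has a unique minimizer $j_0$. Then there is a
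constant $\epsilon>0$ such that, for large $n$ and all $j$, the ratio of the
term $j$ to the term $j_0$ is at most $\exp(-\epsilon n\|j-j_0\|^2)$ in
absolute value. The sum of these bounds over $j\neq j_0$ tends to zero, so the
series cannot vanish.

Hence $-\beta$, and therefore $\beta$, has at least two nearest lattice points.
The functions $\frac12\|j-\beta\|^2$ and $\widetilde{Q}_{\tl\beta}(j)$ differ
by a constant, so $[\tl\beta]\in\Theta(\tG)$.
\end{proof}

\subsection{The specialization inequality}

The next lemma lets us choose line bundles that tropicalize into the fiber
described in Lemma \ref{lem:fiber}.

\begin{lemma}\label{lem:onto}
Let $\psi\colon J(\tG)\to\TT''$ be a surjective homomorphism onto a real torus
of dimension $c$. Let $Z\subset\Jac(X_n)$ be an irreducible subvariety of
complex dimension at least $c$. Then $\psi(\trop_n(Z))=\TT''$.
\end{lemma}

\begin{proof}
We may assume that $c>0$. Let $\eta\in H^c(\Jac(X_n),\RR)$ be the pullback of a
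non-zero top class of $\TT''$. Suppose that the image of $Z$ misses a point. A
punctured torus has no cohomology in top degree, so $\eta$ restricts to zero on
$Z$. By Poincar\'e duality $\eta\wedge[Z]=0$. Lemma \ref{lem:hodge} then gives
$\eta\wedge\theta^p=0$, where $p=\operatorname{codim}Z\leq\tg-c$.

On the other hand, $\theta=\pm\sum_id\alpha_i\wedge d\beta_i$, and $\eta$ is a
product of $c$ independent linear combinations of the $d\beta_i$. After a real
linear change of the coordinates $\beta$ and the dual change of the coordinates
$\alpha$, we have $\eta=d\beta_1\wedge\cdots\wedge d\beta_c$. Thus
\[
\eta\wedge\theta^p
=\pm\,\eta\wedge\Bigl(\sum_{i>c}d\alpha_i\wedge d\beta_i\Bigr)^p,
\]
which is non-zero because $p\leq\tg-c$. This is a contradiction.
\end{proof}

Fix a vertex $v_0$. For $x\in\RR^{E(G)}$ and $d\in\ZZ$, put
\[
D_d(x)=\kappa+[x]+(d-g+1)v_0\in\Pic^d(\Gamma).
\]
For $0\leq c\leq g$, choose a homomorphism $\pi_c\colon J(\tG)\to(\RR/\ZZ)^c$
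such that $(\pi,\pi_c)$ is surjective. This is possible because
$\dim J(\tG)=h+g$. The map $\pi_c$ is needed only for dimension estimates; for
existence one can take $c=0$.

\begin{proposition}\label{prop:specialization}
For each $n$, let $Z_n\subset\Pic^{d+h}(X_n)$ be an irreducible subvariety of
dimension at least $h+c$. Let $p\in(\RR/\ZZ)^c$. After passing to a
subsequence, there are line bundles $L_n\in Z_n$ and a vector
$x\in\RR^{E(G)}$ such that $\pi_c([\iota(x)])=p$ and
\[
r\bigl(D_d(x)+B+\nu A\bigr)\;\geq\;
\limsup_n\,h^0\bigl(L_n\otimes H_n^{\nu}(\widehat{B})\bigr)-1
\]
for every divisor $B$ supported on $V$ and every $\nu\in\ZZ$.
\end{proposition}

\begin{proof}
By Riemann's theorem, there is a line bundle $\Delta_n$ of degree $\tg-1$ with
the following property: a line bundle $N$ of degree $\tg-1$ has a section
exactly when the theta function vanishes at $N\otimes\Delta_n^{-1}$. Since
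$d+h-(d-g+1)=\tg-1$, the formula
\[
z_n(L)=L\bigl(-(d-g+1)x_{v_0}\bigr)\otimes\Delta_n^{-1}
\]
identifies $\Pic^{d+h}(X_n)$ with $\Jac(X_n)$.

Apply Lemma \ref{lem:onto} with $\psi=(\pi,\pi_c)$. It gives $L_n\in Z_n$ such
that $\trop_n(z_n(L_n))$ lies in $\psi^{-1}(p_0,p)$. This fiber is compact, so
along a subsequence these points converge to a point of it. By Lemma
\ref{lem:fiber}, the limit is $[\iota(x)]$ for some $x$.

Now fix $B$ and $\nu$, and put $D=D_d(x)+B+\nu A$. Suppose that $r\geq0$ and
that $L_n\otimes H_n^\nu(\widehat{B})$ has at least $r+1$ independent sections
for infinitely many $n$. We must show that $r(D)\geq r$. Let
$s=g-1-\deg D+r$. If $s<0$, then $r(D)\geq\deg D-g\geq r$ by Riemann--Roch.

Otherwise, let $E$ and $F$ be effective divisors supported on $V$, of degrees
$r$ and $s$. The line bundle
\[
L_n\otimes H_n^\nu\bigl(\widehat{B}-\widehat{E}+\widehat{F}\bigr)
\]
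has degree $\deg D+h-r+s=\tg-1$, and it has a section for infinitely many $n$.
Put $B'=B-E+F+(d-g+1)v_0$, so that $B'+\nu A$ has degree zero. For those $n$,
the theta function vanishes at $z_n(L_n)\otimes H_n^\nu(\widehat{B'})$. The two
parts of Lemma \ref{lem:limits} give
\[
[\iota(x)]+[B'+\nu A]\in\Theta(\tG).
\]
By Lemma \ref{lem:parallel}, $[x]+[B'+\nu A]$ lies in $\Theta(G)$. Lemma
\ref{lem:riemann} then shows that
\[
\kappa+[x]+B'+\nu A=D-E+F
\]
is an effective class on $\Gamma$. As $E$ and $F$ were arbitrary, Lemma
\ref{lem:test} gives $r(D)\geq r$.
\end{proof}

\section{The Hurwitz--Brill--Noether loci of a metric graph}
\label{sec:existence}

\begin{theorem}\label{thm:splitting}
Let $\Gamma$ be a $k$-gonal metric graph of genus $g\geq2$, and let $A$ be the
class of a fiber. If $u(\bb)\leq g$, then $W^{\bb}(\Gamma,A)$ is non-empty and
has dimension at least $g-u(\bb)$.
\end{theorem}

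\begin{proof}
Put $d=g-1+k+\sum b_i$ and $c=g-u(\bb)$. A line bundle on $X_n$ whose direct
image is $\bigoplus_i\mathcal{O}(b_i)$ has degree $\tg-1+k+\sum b_i=d+h$. By
Theorem \ref{thm:algebraic}(1), the locus of such line bundles has a component
of dimension $\tg-u(\bb)=h+c$. Let $Z_n$ be its closure. The projection formula
and semicontinuity give
\[
h^0(L\otimes H_n^\nu)\geq h_{\bb}(\nu)
\qquad\text{for all }L\in Z_n\text{ and }\nu\in\ZZ.
\]
By Proposition \ref{prop:specialization}, for every $p\in(\RR/\ZZ)^c$ there is
an $x$ with $\pi_c([\iota(x)])=p$ and $D_d(x)\in W^{\bb}(\Gamma,A)$. In
particular the locus is non-empty.

The conditions defining $W^{\bb}(\Gamma,A)$ are vacuous for $\nu\ll0$ and
follow from Riemann--Roch for $\nu\gg0$. The locus is thus a finite
intersection of translates of Brill--Noether loci, and these are polyhedral
\cite[Proposition 3.7]{LPP}. Its preimage under the covering map
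$D_d\colon\Hom(\Lambda,\RR)\to\Pic^d(\Gamma)$ is a countable union of polyhedra
of dimension at most $\dim W^{\bb}(\Gamma,A)$. We have shown that the affine
map $x\mapsto\pi_c([\iota(x)])$ sends this union onto $(\RR/\ZZ)^c$. Hence
$\dim W^{\bb}(\Gamma,A)\geq c$.
\end{proof}

To bound the Brill--Noether rank we need a version of
\cite[Proposition 5.1]{LPP} that keeps track of dimensions.

\begin{lemma}\label{lem:incidence}
Let $X$ be a smooth projective curve, and let $\rho,h\geq0$. Let
$W\subset W^r_d(X)$ be an irreducible subvariety of dimension $\rho+h$, and let
$E$ be an effective divisor of degree $r+\rho$. Then
\[
Z=\{L\in W:h^0(L(-E))>0\}
\]
is non-empty and has dimension at least $h$.
\end{lemma}

\begin{proof}
Otherwise, the intersection of $W$ with $h$ general very ample divisors is a
subvariety $W'$ of dimension $\rho$ that is disjoint from $Z$. The preimage of
$W'$ in the symmetric power $X^{(d)}$ has dimension at least $\rho+r$.

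For $y\in X$, the divisor $y+X^{(m-1)}$ is ample in $X^{(m)}$
\cite[Chapter VII, Section 2]{ACGH}. Imposing the $r+\rho$ points of $E$ one at
a time therefore lowers the dimension by at most one at each step, and leaves a
non-empty set. So some divisor with class in $W'$ contains $E$, which is a
contradiction.
\end{proof}

\begin{theorem}\label{thm:BNrank}
Let $\Gamma$ be a $k$-gonal metric graph of genus $g\geq2$. Suppose that
$r\geq0$, $g-d+r>0$ and $\rho_k(g,r,d)\geq0$. Then $W^r_d(\Gamma)$ is
non-empty, and $w^r_d(\Gamma)\geq\rho_k(g,r,d)$.
\end{theorem}

\begin{proof}
Put $\rho=\rho_k(g,r,d)$, and let $E$ be an effective divisor of degree
$r+\rho$ on $\Gamma$. Choose the model $G$ so that $E$ is supported on $V$, and
carry out the constructions above for this model.

The number $g-\rho_k(g,r,d)$ depends only on $k$, $r$ and $g-d$. Hence
\[
\rho_k(g+h,r,d+h)=\rho+h.
\]
By Theorem \ref{thm:algebraic}(2) and Lemma \ref{lem:incidence}, there is an
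irreducible subvariety $Z_n\subset\Pic^{d+h}(X_n)$ of dimension at least $h$
whose members satisfy
\[
h^0(L)\geq r+1,\qquad h^0\bigl(L(-\widehat{E})\bigr)\geq1.
\]
Apply Proposition \ref{prop:specialization} with $c=0$, and use the inequality
for $\nu=0$ with $B=0$ and with $B=-E$. We obtain a class $D$ of degree $d$
with $r(D)\geq r$ and $r(D-E)\geq0$. Thus $E$ is contained in an effective
divisor of degree $d$ and rank at least $r$.
\end{proof}

A metric graph is of \emph{pseudocompact type} if identifying parallel edges
turns it into a tree. The graphs of Example \ref{ex:star} are of this kind. On
such graphs our theorems apply to every divisor of positive rank.

\begin{corollary}\label{cor:pseudocompact}
Let $\Gamma$ be of pseudocompact type and genus $g\geq2$, and let $A$ be any
divisor of degree $k$ and rank at least one. Then the conclusions of Theorems
\ref{thm:splitting} and \ref{thm:BNrank} hold for $\Gamma$, $A$ and $k$.
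\end{corollary}

\begin{proof}
Mascuch and Teixidor i Bigas \cite[Theorem 1.2]{MT} prove that $A$ is
equivalent to the retraction of a fiber of a non-degenerate harmonic morphism
to a tree, defined on a graph obtained from $\Gamma$ by attaching trees. After
attaching further trees to the source and the target, the morphism can be taken
to be finite \cite[Section 3]{MT}. So $\Gamma$ is $k$-gonal with fiber class
$A$.
\end{proof}

\end{document}
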